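\documentclass[a4paper,11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\mc}{\mathcal}
\newcommand{\pd}{\partial}
\newcommand{\Hs}{\mathsf H}
\newcommand{\df}{\mathsf d}
\newcommand{\ys}{\mathsf y}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\title{\textsc{Double-logarithmic lifespan and blow-up for the\\ quasi-homogeneous ideal MHD system in two dimensions}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\subsubsection*{Abstract}
{\footnotesize We consider the two-dimensional quasi-homogeneous ideal MHD system, which contains the classical ideal MHD equations, on the plane and on the half-plane. Assume that the initial density variation and magnetic field have size $\eps$ in the critical space $B^1_{\infty,1}$, and that the initial vorticity is H\"older continuous and bounded by $1$. We show that the lifespan is at least $\frac\pi2\log\log\frac1\eps-C$. The previous bounds had five iterated logarithms, or three for classical MHD, and required more regularity.

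For the Coriolis coupling, we also construct smooth finite-energy solutions which blow up. On the half-plane they do so before time $\frac\pi2\log\log\frac1\eps+C$, so the lower bound is optimal up to an additive constant. On the plane they blow up before time $C\log\frac1\eps$.}

\paragraph*{\small Mathematics Subject Classification:}{\footnotesize 35Q35 (primary); 76W05, 76B03, 35B44 (secondary).}
\paragraph*{\small Keywords:}{\footnotesize ideal MHD; Els\"asser variables; critical regularity; optimal lifespan; blow-up.}

{\footnotesize\tableofcontents}

\section{Introduction}

The subject of this paper is the time of existence of solutions to
\begin{equation}\label{MHD}
\begin{cases}
\pd_tR+u\cdot\nabla R=0\\
\pd_tu+u\cdot\nabla u-b\cdot\nabla b+R\,\mathfrak Cu+\nabla p=0\\
\pd_tb+u\cdot\nabla b-b\cdot\nabla u=0\\
\dv u=\dv b=0.
\end{cases}
\end{equation}
The domain $\Omega$ is either $\R^2$ or the half-plane $\R^2_+=\{x_2>0\}$, with $u_2=b_2=0$ on the boundary. The unknowns are the density variation $R$, the velocity $u$, the magnetic field $b$ and the total pressure $p$, while $\mathfrak C$ is a constant matrix.

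Cobb and Fanelli obtained \eqref{MHD} as a fast rotation limit; see \cite{CF1} and the references there. In that derivation $\mathfrak C$ is the Coriolis matrix $J$, given by $Jw=w^\perp=(-w_2,w_1)$. The choice $R\equiv0$ gives classical ideal MHD. The choice $R\equiv0$, $b\equiv0$ gives the Euler equations, whose solutions are global. We ask how fast the lifespan $T^*$ tends to infinity with the size $\eps\to0$ of $(R_0,b_0)$.

\subsection{Previous results}

\subsubsection{Lower bounds for the lifespan}

The main theorem of \cite{CF1} concerns finite-energy data on $\R^2$ which are bounded in $B^2_{\infty,1}$, with $\|(R_0,b_0)\|_{B^1_{\infty,1}}\le\eps$. It bounds $T^*$ from below by the fifth iterated logarithm of $1/\eps$. Four logarithms suffice if $\mathfrak C$ is skew-symmetric, and three if $R\equiv0$. In the last case, the extra regularity of $b_0$ was removed in \cite{CF2}, and Pan \cite{Pan} recently gave a Lagrangian proof of a triple-logarithmic bound. Without magnetic field there is no loss of derivatives, and Sbaiz \cite{Sb} reached two logarithms by the method of \cite{DF}. We know of no upper bound in terms of $\eps$.

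\subsubsection{Small scales and singularities}

Kiselev and \v Sver\'ak \cite{KS} proved double exponential growth of the vorticity gradient for the Euler equations in a disc. Zlato\v s \cite{Z} did so on the half-plane and identified the maximal rate $2/\pi$. On $\R^2$ such growth is known with infinite energy \cite{CZ}; to our knowledge, it is open with finite energy.

Singularities built from a cascade of layers, each amplifying the next, are due to C\'ordoba and Mart\'\i nez-Zoroa; see \cite{CM}, and \cite{CLM,AB} for the forced Boussinesq system. Blow-up from smooth data without force was recently obtained for the 3-D Euler equations \cite{O,ABC}, the porous media equation \cite{Zh} and the 2-D density-dependent Euler equations \cite{DLSY}.

\subsection{Outline of the main results}

Fix $s>1$ and a large $M$. Let $\mc T(\eps)$ be the infimum of the lifespans of the data in $H^\infty=\bigcap_mH^m$ such that
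\begin{equation}\label{data}
\|u_0\|_{L^2\cap B^s_{\infty,\infty}}+\|b_0\|_{L^2}\le M,\qquad
\|\curl u_0\|_{L^\infty}\le1,\qquad
\|(R_0,b_0)\|_{B^1_{\infty,1}}\le\eps .
\end{equation}
The second condition only fixes the unit of time, because \eqref{MHD} is invariant under
\begin{equation}\label{scaling}
(R,u,b)(t,x)\longmapsto c\,(R,u,b)(ct,x).
\end{equation}

\begin{thm}\label{t:intro}
For every $\mathfrak C$ and on both domains, $\mc T(\eps)\ge\frac\pi2\log\log\frac1\eps-C$ as $\eps\to0$. If $\mathfrak C=J$, then
\[
\mc T(\eps)=\frac\pi2\log\log\frac1\eps+O(1)\quad\text{on }\R^2_+,\qquad\qquad
\mc T(\eps)\le C\log\frac1\eps\quad\text{on }\R^2 .
\]
\end{thm}

For the lower bound, we subtract from each Els\"asser vorticity the initial vorticity of $u$, transported along the corresponding characteristics. The two families of characteristics are close when $b$ is small in $L^\infty$. We therefore never differentiate the equation for $b$, which is where a derivative is lost in \cite{CF1}.

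For the upper bounds, an Euler flow first stretches a small density variation into a strong unstable stratification. This stratification amplifies three waves. The first two steer the third, so that at some instant its vorticity has a double zero. The third wave is then a much stronger stratification, almost at rest, and the process can be repeated.

Several ideas are borrowed. The cascade, and the aim of bringing a layer to rest before using it, come from \cite{CM,CLM,AB}. From \cite{O,ABC} we take the passage through exact smooth solutions and their correction by a boundary value problem in time, made coercive by a one-sided bound on the pressure Hessian and by an asymmetric wave profile. The constant $2/\pi$ and the use of a shrinking region of constant vorticity come from \cite{Z}, which builds on \cite{KS}. We prove the versions that we need.

\subsubsection*{Structure of the paper}

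Section \ref{s:res} contains the precise statements and Section \ref{s:tools} some preliminary estimates. The lower bound is proved in Section \ref{s:low}. Section \ref{s:lag} shows how to add one wave to a solution, and Section \ref{s:blow} iterates this operation. The upper bounds follow in Section \ref{s:opt}.

\section{Statement of the main results}\label{s:res}

We write $B=B^1_{\infty,1}(\Omega)$ and $B^0=B^0_{\infty,1}(\Omega)$, the spaces on $\R^2_+$ being defined by restriction. Initial vector fields are divergence-free and tangent to $\pd\Omega$. On $\R^2_+$ we only consider data in $H^\infty$. We denote by $v$ the Euler solution with datum $u_0$.

\begin{thm}\label{t:low}
Let $s>1$, $M>0$ and $\mathfrak C$ be given. There are $c,C,\eps_0>0$ such that \eqref{data} and $\eps\le\eps_0$ imply
\begin{equation}\label{low}
\int_0^{T^*}\big(1+\|v(t)\|_B\big)\,dt\ge c\log\frac1\eps
\qquad\text{and}\qquad
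T^*\ge\frac\pi2\log\log\frac1\eps-C .
\end{equation}
\end{thm}

The first inequality is optimal on both domains, and the second on the half-plane.

\begin{thm}\label{t:up}
Let $\mathfrak C=J$. There are $\bar u_0\in H^\infty(\Omega)$ and $C,\eps_0>0$ with the following property. For all $\eps\le\eps_0$, $k\in\mathbb N$ and $\delta>0$, there is a datum $(R_0,u_0,0)\in H^\infty$ with
\[
\|R_0\|_B\le\eps,\qquad\|u_0-\bar u_0\|_{H^k}\le\delta,\qquad\|\curl u_0\|_{L^\infty}\le1,
\]
such that $\int_0^{T^*}(1+\|v\|_B)\,dt\le C\log\frac1\eps$. On $\R^2_+$, one also has $T^*\le\frac\pi2\log\log\frac1\eps+C$.
\end{thm}

These two statements imply Theorem \ref{t:intro}. By \eqref{scaling}, blow-up also occurs for data which are arbitrarily small in any given $H^k$. Theorem \ref{t:up} follows from a criterion which converts Lagrangian stretching into a singularity.

\begin{thm}\label{t:crit}
Let $\mathfrak C=J$. There is an absolute constant $C_*$ such that the following holds. Let $\bar u\in C([0,T_0];H^\infty)$ be an Euler solution, with pressure $\bar p$ and flow $\bar X$, such that $\bar u_1$ is odd and $\bar u_2$ is even in $x_1$. Let $a_*\in\Omega$ lie on the axis $\{x_1=0\}$, and set $\bar x(t)=\bar X_2(t,a_*)$. Let $K\ge\max(10,T_0)$, $t_0=T_0-\frac1{10K}>0$ and $0<\eps\le1/C_*$. Assume that
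\begin{itemize}
\item[(i)] $\|\bar u\|_{W^{1,\infty}}+\|\nabla^2\bar p\|_{L^\infty}\le K/10$ on $[0,T_0]$;
\item[(ii)] $\dot{\bar x}\ge0$ on $[0,T_0]$, and $|\ddot{\bar x}|\le K\dot{\bar x}$ on $[t_0,T_0]$;
\item[(iii)] $\sigma_0^2:=\eps\,\dot{\bar x}(t_0)\,\pd_2\bar X_2(t_0,a_*)\ge K^{C_*}$.
\end{itemize}
Then, for all $k$ and $\delta>0$, there is a datum $(R_0,u_0,0)\in H^\infty$ with $\|R_0\|_B\le C_*\eps$, $\|u_0-\bar u(0)\|_{H^k}\le\delta$ and $T^*\le T_0$.
\end{thm}

\begin{rmk}
Three questions remain open.
\begin{itemize}
\item[(a)] We do not determine $\mc T(\eps)$ on $\R^2$. By the first inequality in \eqref{low}, an upper bound $C\log\log\frac1\eps$ would force exponential growth of $\|v\|_B$ over a bounded set of finite-energy data, hence double exponential growth of H\"older norms. This is the open problem on the Euler equations recalled above.
\item[(b)] Theorem \ref{t:low} covers classical ideal MHD, but our singular solutions have $R\not\equiv0$.
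\item[(c)] The functions $R_0$ of Theorem \ref{t:up} are smooth and small in $B$, but their higher norms are not bounded as $\eps\to0$. We do not know whether such a bound lengthens the lifespan.
\end{itemize}
\end{rmk}

\section{Tools}\label{s:tools}

\subsection{Besov spaces and local theory}

Set $\{f,g\}=\pd_1f\,\pd_2g-\pd_2f\,\pd_1g=\dv(g\nabla^\perp f)$. For $0<\gamma\le1/2$,
\begin{equation}\label{prod}
\|f\|_{B^0}\lesssim\gamma^{-1}\|f\|_{C^\gamma},\qquad
\|fg\|_B+\|\{f,g\}\|_{B^0}\lesssim\|f\|_B\|g\|_B .
\end{equation}
The bracket is estimated by Bony's decomposition, with the remainder written in divergence form as in \cite[Section 5]{CF1}. For a vector field $f$ tangent to $\pd\Omega$,
\begin{equation}\label{divcurl}
\|f\|_B\lesssim\|f\|_{L^2+L^\infty}+\|\dv f\|_{B^0}+\|\curl f\|_{B^0}.
\end{equation}
Finally, let $\pd_tf+z\cdot\nabla f=g$, with $z$ divergence-free and tangent, and let $V'\ge\|z\|_B$. Then, in the norm of $B$ or of $B^0$ (see \cite[Theorem 3.14]{BCD}),
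\begin{equation}\label{transp}
\|f(t)\|\lesssim e^{C(V(t)-V(0))}\|f(0)\|+\int_0^te^{C(V(t)-V(\tau))}\|g(\tau)\|\,d\tau .
\end{equation}
On $\R^2_+$, \eqref{prod} and \eqref{transp} follow by extension, using a higher order reflection of the stream function of $z$. Estimate \eqref{divcurl} follows by real interpolation from the Schauder estimates for the Dirichlet and Neumann problems.

On $\R^2$, system \eqref{MHD} is locally well-posed in $B\times(L^2\cap B)^2$, and $T^*<\infty$ implies $\int_0^{T^*}\|(u,b)\|_B\,dt=\infty$; see \cite[Section 2]{CF1}. For $H^\infty$ data on either domain, the classical energy method in Els\"asser variables (see e.g.\ \cite{Se}) gives, for $m\ge3$,
\[
\tfrac d{dt}\|(R,u,b)\|_{H^m}\le C_m\|(R,u,b)\|_{W^{1,\infty}}\|(R,u,b)\|_{H^m},
\]
the term $R\,\mathfrak Cu$ being of order zero. It yields local existence, uniqueness and the same continuation criterion. It also yields continuous dependence in $H^\infty$ on compact subintervals of $[0,T^*)$.

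\subsection{Growth of Euler solutions}

The rate in the next lemma is the one found in \cite{Z}. We put $\gamma=\min(s-1,1/2)$.

\begin{lemma}\label{l:euler}
Under \eqref{data}, one has $\|v(t)\|_B\le Ce^{2t/\pi}$, and the Hessian of the Euler pressure is bounded by $Ce^{4t/\pi}$.
\end{lemma}

\begin{proof}
On $\R^2_+$, extend the vorticity oddly. For $d=|x-y|\le1$, we claim that
\[
|(v(x)-v(y))\cdot(x-y)|\le\tfrac2\pi\,d^2\big(\log\tfrac1d+C\big).
\]
The vorticity within distance $2d$ of $x$ contributes $O(d^2)$. So does the vorticity beyond distance $4$, which induces a harmonic field controlled by the energy. In between, in polar coordinates centred at $x$, the kernel is bounded by $d^2|\sin2\vartheta|/(2\pi\varrho^2)+Cd^3\varrho^{-3}$. Integration proves the claim.

Hence, if $d(t)$ is the distance between two particles, $\Lambda=C+\log^+(1/d)$ satisfies $|\dot\Lambda|\le\frac2\pi\Lambda$. It follows that $\curl v(t)$ is uniformly bounded in the H\"older space of exponent $\gamma e^{-2t/\pi}$. Now \eqref{prod} and \eqref{divcurl} bound $\|v\|_B$. They also bound the pressure gradient in $B$, since it is tangent and has divergence $2\{v_1,v_2\}$.
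\end{proof}

\section{The lower bound}\label{s:low}

We prove Theorem \ref{t:low}. Set $V(t)=\int_0^t(1+\|u\|_B+\|b\|_B+\|v\|_B)\,d\tau$. The equations and \eqref{transp} give
\begin{equation}\label{easy}
\|R\|_B+\|b\|_{L^\infty}\lesssim\eps e^{CV},\qquad\|(u,b)\|_{L^2}\lesssim e^{CV}.
\end{equation}

\subsubsection*{Step 1: splitting the vorticities.}
For $z\in\{u+b,u-b,v\}$, let $\omega[z]$ be the transport of $\curl u_0$ by $z$. Its $C^\gamma$ norm is at most $Ce^{CV}$. The backward flows of two such fields differ by at most $e^{CV}\int_0^t\|z-z'\|_{L^\infty}$. Interpolating between $L^\infty$ and $C^\gamma$, we get
\begin{equation}\label{compare}
\|\omega[z]-\omega[z']\|_{B^0}\lesssim e^{CV}\Big(\int_0^t\|z-z'\|_{L^\infty}\,d\tau\Big)^{\gamma/2}.
\end{equation}
Put $\xi^\pm=\curl(u\pm b)-\omega[u\mp b]$. The curl of the equations for $u\pm b$ reads
\[
\big(\pd_t+(u\mp b)\cdot\nabla\big)\xi^\pm=\pm2\sum_i\{b_i,u_i\}-\curl(R\,\mathfrak Cu),\qquad\xi^\pm(0)=\pm\curl b_0 .
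\]

\subsubsection*{Step 2: the magnetic field.}
Let $E=\|\xi^+\|_{B^0}+\|\xi^-\|_{B^0}$. Since $2\curl b=\xi^+-\xi^-+\omega[u-b]-\omega[u+b]$, estimates \eqref{divcurl}, \eqref{easy} and \eqref{compare} give $\|b\|_B\lesssim E+\eps^{\gamma/2}e^{CV}$. By \eqref{prod}, the source in the equation for $\xi^\pm$ is thus bounded in $B^0$ by $CV'(E+\eps^{\gamma/2}e^{CV})$. From \eqref{transp} and Gr\"onwall's lemma,
\[
E+\|b\|_B\lesssim\eps^{\gamma/2}e^{CV}.
\]

\subsubsection*{Step 3: the velocity, and conclusion.}
We now have $\|b\cdot\nabla b-R\,\mathfrak Cu\|_{L^2}\lesssim\eps^{\gamma/2}e^{CV}$, and an energy estimate gives the same bound for $\|u-v\|_{L^2}$. By interpolation, $\|u-v\|_{L^\infty}\lesssim\eps^{\gamma/4}e^{CV}V'$. As $\curl v=\omega[v]$, estimates \eqref{compare} and \eqref{divcurl} yield $\|u-v\|_B\lesssim\eps^{\gamma^2/8}e^{CV}$. Therefore
\[
V'\le1+2\|v\|_B+C\eps^{\gamma^2/8}e^{CV}.
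\]
Since $V(t)\to\infty$ as $t\to T^*$, there is a first time at which the last term equals $1$. At that time, $c\log\frac1\eps\le V\le2\int_0^{T^*}(1+\|v\|_B)\,dt$. This is the first inequality in \eqref{low}. The second follows from Lemma \ref{l:euler}.\qed

\section{Reformulation in Lagrangian variables}\label{s:lag}

From now on $b=0$ and $\mathfrak C=J$. In this section and the next, the objects of Theorem \ref{t:crit} are fixed. All estimates of this section are polynomial in a parameter $P\ge2$. The exponents may depend on those objects and on the number of derivatives, and on nothing else. Boundary conditions are void if $\Omega=\R^2$.

\subsection{The equations}

Let $t_0<T\le T_0$. A \emph{pair} on $[0,T]$ consists of a map $X(t,a)$ and a function $r(a)$, with $X-\mathrm{id}\in C^2([0,T];H^\infty)$, $r\in H^\infty$ and $X_2=0$ on $\pd\Omega$. We do not require $X(0)=\mathrm{id}$. We write $\|\cdot\|_m$ for the norm of $C^2([0,T];H^m)$, and $\|(X,r)\|_m=\|X-\mathrm{id}\|_m+\|r\|_{H^m}$. Set
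\begin{gather*}
F=DX,\qquad g=J\dot X,\qquad A=\ddot X+rg,\qquad\Hs=-DA\,F^{-1},\\
\mc N=(\mc N_1,\mc N_2)=\Big(\{X_1,X_2\}-1,\ \sum_i\{A_i,X_i\}\Big).
\end{gather*}
A pair is a \emph{solution} if $\mc N=0$. In that case $X(t)$ is a proper local diffeomorphism, hence a diffeomorphism of $\overline\Omega$ (reflect it if $\Omega=\R^2_+$). The functions $R=r\circ X^{-1}$ and $u=\dot X\circ X^{-1}$ then solve \eqref{MHD}, and $\Hs=\nabla^2p\circ X$ is symmetric. With $\bar F=D\bar X$, the \emph{defect} of a pair is
\begin{align*}
\df(X,r)={}&\sup_{[0,T]\times\Omega}\big(|\dot X-\dot{\bar X}|+|\ddot X-\ddot{\bar X}|\big)
+\sup_{[0,t_0]\times\Omega}\big(|F-\bar F|+|\dot F-\dot{\bar F}|\big)\\
&+\sup_{[t_0,T]\times\Omega}\ \sup_{|z|=1}\,(\Hs z\cdot z-K)_+ .
\end{align*}

Let $\mc Y^k$ be the space of $f=(f_1,f_2)=(\dv G_1,\dv G_2)$, with $G_1$ tangent to $\pd\Omega$, normed by
\[
\|f_1\|_{C^2H^{k-1}}+\|f_2\|_{C^0H^{k-1}}+\inf\big(\|G_1\|_{C^2L^2}+\|G_2\|_{C^0L^2}\big).
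\]
As brackets are divergences, $\mc N$ is a continuous polynomial map from pairs, with the norm $\|\cdot\|_k$, into $\mc Y^k$ when $k\ge3$. Using $\ddot F+rJ\dot F+g\otimes\nabla r=-\Hs F$, we define
\begin{equation}\label{L}
\mc L\zeta=F^T(\pd_t^2+rJ\pd_t+\Hs)(F\zeta)
=F^T\big(F\ddot\zeta+(2\dot F+rJF)\dot\zeta-(\zeta\cdot\nabla r)g\big),
\end{equation}
and $\mc A\zeta=(\dv\zeta,\curl\mc L\zeta)$. Piola's identity and the relation $F^T(\Hs^T-\Hs)F=\mc N_2J$ give
\begin{equation}\label{expand}
\mc N(X+F\zeta,r)=\mc N+\mc A\zeta+\big(\dv(\mc N_1\zeta),\dv(\mc N_2\zeta)\big)+\mc Q(F\zeta),
\end{equation}
where $\mc Q(\eta)=\big(\{\eta_1,\eta_2\},\sum_i\{(\ddot\eta+rJ\dot\eta)_i,\eta_i\}\big)$. If $\zeta$ is tangent, $X+F\zeta$ satisfies the boundary condition.

\subsection{The linearised problem}

The Cauchy problem for $\mc A$ may lose a factor exponential in $P$. Conditions at two times avoid this loss.

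\begin{lemma}\label{l:lin}
Let $k\ge5$. Assume that $\|(X,r)\|_{k+3}\le P$, $|\det F-1|\le\frac12$, $\df(X,r)\le4$ and $\|r\|_{W^{1,\infty}}\le4$. For $f\in\mc Y^k$, the equation $\mc A\zeta=f$ has a solution $\zeta=\nabla\phi+\nabla^\perp\psi$, linear in $f$, with
\begin{equation}\label{bc}
\pd_2\phi=\psi=0\ \text{ on }\pd\Omega,\qquad\psi(t_0)=\psi(T)=0,
\end{equation}
and $\|\zeta\|_k\le P^C\|f\|_{\mc Y^k}$.
\end{lemma}

\begin{proof}
We use a standard fact. Let $\mc V$ be a Hilbert space, and let $\mathfrak b_a$, $a\in\Omega$, be bilinear forms on $\mc V^2$. Assume that they are coercive with constant $P^{-C}$, and bounded by $P^C$ together with $k$ derivatives in $a$. Then the Dirichlet problem
\[
\int_\Omega\mathfrak b_a(\nabla^\perp\psi,\nabla^\perp\varphi)\,da=\int_\Omega\langle G,\nabla^\perp\varphi\rangle\,da\qquad\text{for all test functions }\varphi
\]
determines $\nabla\psi$, and $\|\nabla\psi\|_{H^k(\Omega;\mc V)}\le P^C\|G\|_{H^k(\Omega;\mc V')}$. This follows from the Lax--Milgram theorem and difference quotients, normal derivatives being recovered by inverting the coercive coefficient of $\pd_2^2$. The dimension of $\mc V$ plays no role.

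We first solve the Neumann problem $\Delta\phi=f_1$. There remains an equation $\curl\mc L\nabla^\perp\psi=\curl G$, with $\|G\|_{C^0H^k}\le P^C\|f\|_{\mc Y^k}$. On $[t_0,T]$, take $\mc V=H^1_0(t_0,T)$ and
\[
\mathfrak b_a(\zeta,\zeta')=\int_{t_0}^T\big(\dot\eta\cdot\dot\eta'-(rJ\dot\eta+\Hs\eta)\cdot\eta'\big)\,dt,\qquad\eta=F\zeta,\quad\eta'=F\zeta'.
\]
We have $\Hs\eta\cdot\eta\le(K+4)|\eta|^2$ and $T-t_0\le\frac1{10K}$. Poincar\'e's inequality gives $\mathfrak b_a(\zeta,\zeta)\ge\frac12\|\dot\eta\|_{L^2}^2\ge P^{-C}\|\zeta\|_{\mc V}^2$, so we obtain $\nabla\psi\in H^1_tH^k$. By \eqref{L}, the equation is, at fixed time, a Dirichlet problem for $\ddot\psi$ with operator $\curl(F^TF\nabla^\perp\cdot)$. Hence $\nabla\ddot\psi\in L^2_tH^k$, and then $\nabla\ddot\psi\in C^0_tH^k$, with polynomial bounds.

On $[0,t_0]$ we prescribe the Cauchy data $(0,\dot\psi(t_0))$ just found. After subtracting $(t-t_0)\dot\psi(t_0)$, take for $\mc V$ the functions in $H^2(0,t_0)$ with zero Cauchy data at $t_0$, and
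\[
\mathfrak b_a(\zeta,\zeta')=\int_0^{t_0}e^{2\mu t}\,\mc L\zeta\cdot\ddot\zeta'\,dt .
\]
On this interval, $F^{-1}$ and the coefficients on the right of \eqref{L} are bounded independently of $P$. Each integration from $t_0$ gains a factor $1/\mu$ in the weighted $L^2$ norm. The form is thus coercive for some $\mu$ independent of $P$, and we conclude as before.
\end{proof}

The same argument gives two a priori bounds. Regard $U=(\phi,\psi)$, subject to \eqref{bc}, as a function of $a$ with values in $H^2(0,T)^2$, and $\mc A\zeta$ as a function with values in $H^2(0,T)\times L^2(0,T)$. The $H^2$ elliptic estimate and the inversion of the coefficient of $\pd_2^2$ give, respectively,
\begin{equation}\label{apriori}
\begin{gathered}
\|\nabla^2U\|_{L^2}\le P^C\big(\|\mc A\zeta\|_{L^2}+\|\nabla U\|_{L^2}\big),\\
|\pd_2^2U|\le P^C\big(|\mc A\zeta|+|\pd_1\nabla U|+|\nabla U|\big)\quad\text{at each point }a.
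\end{gathered}
\end{equation}

\subsection{From approximate to exact solutions}

The last bound in the next lemma holds for every $m$. It prevents losses of derivatives from accumulating in the iteration.

\begin{lemma}\label{l:corr}
For $k\ge5$, there is an integer $C_1$ with the following property. Assume that
\[
\|(X,r)\|_{k+4}\le P,\qquad\df(X,r)\le3,\qquad\|r\|_{W^{1,\infty}}\le3,\qquad\|\mc N(X,r)\|_{\mc Y^{k+1}}\le P^{-C_1}.
\]
Then there is a solution $(X',r')$ with $\|X'-X\|_k+\|r'-r\|_{H^k}\le P^{-1}$, $\df(X',r')\le\df(X,r)+P^{-1}$, and $\|(X',r')\|_m\le P^{C(k,m)}$ for all $m$.
\end{lemma}

\begin{proof}
Below, the exponents denoted by $C$ alone do not depend on $C_1$. Mollify the pair in $a$ at scale $P^{-C_1}$. On $\R^2_+$, extend it first, and afterwards subtract the trace of $X_2$ times a cut-off in $a_2$. The pair moves by at most $P^{C-C_1}$ in $\|\cdot\|_{k+1}$. The new pair, still called $(X,r)$, satisfies
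\[
\|(X,r)\|_{k+3}\le P^C,\qquad\|\mc N\|_{\mc Y^{k+1}}\le P^{C-C_1},\qquad\|(X,r)\|_m\le P^{C(k,m)} .
\]
We have to cancel the right-hand side of \eqref{expand}. As maps from $\|\cdot\|_k$ into $\mc Y^k$, its third term is linear with norm at most $P^{C-C_1}$, and its fourth is quadratic with norm at most $P^C$. For $C_1$ large, Lemma \ref{l:lin} and the contraction principle give $\zeta$ with $\|\zeta\|_k\le P^{-C_1/2}$. Then $X'=X+F\zeta$ and $r'=r$ satisfy the first two bounds.

For the third, we show by induction on $m\ge k$ that $\|\nabla U\|_{H^m}\le P^{C(k,m)}$, in the notation of \eqref{apriori}. Apply to the equation $m$ derivatives in $a$, the last one as a difference quotient. The derivatives of $U$ of order $m+2$ which come from the third and fourth terms of \eqref{expand} have coefficients bounded by $P^{C-C_1/2}$, \emph{independently of $m$}. They can therefore be absorbed in both inequalities \eqref{apriori}. The commutators are bounded in $L^2$ by $P^{C(k,m)}$, by the induction hypothesis and $k\ge5$. The first inequality then bounds $\nabla^2\pd_1^mU$. The second bounds the remaining derivatives, one normal derivative at a time.

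This controls $X'-\mathrm{id}$ in $C^1_tH^m$ for every $m$. Finally, $\ddot X'=-\nabla p\circ X'-r'J\dot X'$, where $-\nabla p$ is the gradient part of $u\cdot\nabla u+RJu$. This gives the bound in $C^2_tH^m$.
\end{proof}

\subsection{Adding a wave}

Let $(X,r)$ be a solution. A \emph{wave} is given by a vector $e\ne0$ and a number $\rho$. At $a=a_*$, set $w=Fe$ and $\kappa=e\cdot\nabla r$, and solve
\begin{equation}\label{ode}
\begin{aligned}
\tfrac d{dt}\big(|w|^2\dot Y\big)&=\kappa\,(g\cdot w)\,Y,&\qquad Y(0)&=1,\quad\dot Y(0)=0,\\
\tfrac d{dt}\big(|w|^2\dot y\big)&=-\rho\,(g\cdot w)\,Y,&y(0)&=\dot y(0)=0 .
\end{aligned}
\end{equation}
Thus $\rho-\kappa y=\rho Y$. Define
\begin{equation}\label{h}
\Gamma=y\,w\otimes e^\perp,\qquad h=-\rho Y\det(w,g)-\dot y\big(2\det(w,\dot w)+r|w|^2\big).
\end{equation}
The \emph{cost} of the wave is $\mathfrak c=\sup_{[0,t_0]}(|\Gamma|+|\dot\Gamma|)+\sup_{[t_0,T]}h_+$. The quantities $Y$, $\Gamma$ and $h$ do not change when $(e,\rho)$ is replaced by $(ce,\rho/c)$.

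\begin{prop}\label{p:wave}
For $k\ge5$, there is $m(k)$ with the following property. Assume that $\df(X,r)$, $\|r\|_{W^{1,\infty}}$, $|\rho e|$ and $\mathfrak c$ are at most $1$, and that
\[
\|(X,r)\|_{m(k)}\le P,\qquad|\rho e|\,Y\le P,\qquad0<Y(t')\le PY(t)\quad\text{for }t'\le t .
\]
Then there is a solution $(X',r')$ on $[0,T]$ such that:
\begin{itemize}
\item[(a)] $\df(X',r')\le\df(X,r)+\mathfrak c+P^{-1}$, and $\|(X',r')\|_m\le P^{C(k,m)}$ for all $m$;
\item[(b)] at $a_*$, the quantities $F'-F-\Gamma$, $\dot F'-\dot F-\dot\Gamma$, $g'-g$ and $\nabla r'-\nabla r-\rho e^\perp$ are bounded by $P^{-1}$;
\item[(c)] $\|(X'-X,\dot X'-\dot X)(0)\|_{H^k}\le P^{-1}$ and, with an absolute constant $C_0$,
\[
\|r'-r\|_B\le C_0|\rho e|+P^{-1},\qquad\|r'-r\|_{H^k}\le P^C|\rho e|+P^{-1}.
\]
\end{itemize}
\end{prop}

\begin{proof}
We may assume $|e|=1$. Put $n=e^\perp$.

\emph{Step 1: the amplitude operator.} Define $w$ and $\kappa$ at every point $a$, and let
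\[
\ell_az=e\cdot\mc L(ze)=\tfrac d{dt}(|w|^2\dot z)-\kappa(g\cdot w)z .
\]
With zero Cauchy data at $t=0$,
\[
(\ell_{a_*}^{-1}G)(t)=Y(t)\int_0^t\frac1{|w|^2Y^2(\tau)}\int_0^\tau YG\,dt'\,d\tau .
\]
As $Y(t')\le PY(t)$, the bound $|G|\le Y$ implies that $\ell_{a_*}^{-1}G$ and its first two derivatives are bounded by $P^CY$. Let $N=\lceil P^{C_2}\rceil$, with $C_2$ large. By a Neumann series, the same estimate, with the same weight $Y$, holds for $\ell_a^{-1}$ and its derivatives in $a$ when $|a-a_*|\le1/N$. On this ball, which lies in $\Omega$, we define $y=-\rho\,\ell_a^{-1}(g\cdot w)$. We define $\Gamma$ and $h$ there by \eqref{h}, with $\rho-\kappa y$ in place of $\rho Y$. The functions $\Gamma,\dot\Gamma,h$ and their gradients are bounded by $P^C$, with $C$ independent of $C_2$.

Let $0\le\chi\le1$ be a cut-off at scale $1/N$, supported in the ball and equal to $1$ near $a_*$. Let
\[
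f(\theta)=\frac2{N-1}\sum_{j=1}^{N-1}\Big(1-\frac jN\Big)\frac{\sin j\theta}j,\qquad\varrho(a,\theta)=\rho\,\chi(a)f(\theta).
\]
Since the Fej\'er kernel is nonnegative, $-\frac1{N-1}\le f'\le1=f'(0)$.

\emph{Step 2: the expansion.} We look for an approximate solution
\[
\widetilde X=X+\sum_{j=1}^{j_0}\lambda^{-j}\eta_j(t,a,\theta),\qquad\widetilde r=r+\lambda^{-1}\varrho,\qquad\theta=\lambda\,n\cdot(a-a_*),
\]
where $\eta_j=F\zeta_j$ is periodic in $\theta$. Write $\zeta_j=\bar\zeta_j+\zeta_j^*$, with $\bar\zeta_j$ the mean in $\theta$. The coefficient of $\lambda^{-j}$ in $\widetilde A$ is $A_j=\ddot\eta_j+rJ\dot\eta_j+\varrho J\dot\eta_{j-1}$, where $\eta_0=X$. The bracket of two profiles is $\{p,q\}+\lambda\langle p,q\rangle$, with $\langle p,q\rangle=\pd_ep\,\pd_\theta q-\pd_\theta p\,\pd_eq$.

The coefficient of $\lambda^0$ in $\mc N(\widetilde X,\widetilde r)$ is $\pd_\theta(n\cdot\zeta_1,\,-e\cdot\mc L\zeta_1-\varrho\,g\cdot w)$. It vanishes for $\zeta_1^*=\chi f(\theta)\,y\,e$. For $j\ge1$, the coefficient of $\lambda^{-j}$ is
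\begin{equation}\label{hier}
\pd_\theta\big(n\cdot\zeta_{j+1}^*,\ -e\cdot\mc L\zeta_{j+1}^*\big)+\mc A\zeta_j+S_j,
\end{equation}
where $\mc A$ acts on $(t,a)$, and $S_j$ is a sum of brackets built from $r,\varrho,\eta_0,\dots,\eta_j$. The mean of $\langle p,q\rangle$ equals $\pd_e\overline{p\,\pd_\theta q}$, and it vanishes if one entry is independent of $\theta$. Every term of $S_j$ containing $\bar\zeta_j$ is of this last kind. Hence $\bar S_j$ does not depend on $\bar\zeta_j$. It also has the divergence form required in $\mc Y^m$.

Suppose that $\zeta_1,\dots,\zeta_{j-1}$ and $\zeta_j^*$ are known. We cancel \eqref{hier} in three steps:
\begin{itemize}
\item $\bar\zeta_j$ solves $\mc A\bar\zeta_j=-\bar S_j$, by Lemma \ref{l:lin};
\item $n\cdot\zeta_{j+1}^*$ is obtained by integrating the first component in $\theta$;
\item $e\cdot\zeta_{j+1}^*$ is obtained by integrating the second component in $\theta$ and applying $\ell_a^{-1}$.
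\end{itemize}
The first component contains no time derivative and the second at most two, so all profiles are $C^2$ in time. Every term in the oscillating part of $\mc A\zeta_j+S_j$ has a factor which is a derivative of $\varrho$ or of some $\zeta_i^*$. Moreover $|\rho|\le P|\rho|Y\le P^2$. By induction, $\zeta_j^*$ is supported in $\operatorname{supp}\chi$, and
\[
|\pd_t^i\pd_{a,\theta}^\alpha\zeta_j^*|\le P^C|\rho|\,Y(t)\quad(i\le2),\qquad\|\bar\zeta_j\|_m\le P^C .
\]
These bounds hold for any prescribed finite range of $j,\alpha,m$, provided $m(k)$ is large enough. The same induction gives $\zeta_j^*=\dot\zeta_j^*=0$ at $t=0$, because the first component of \eqref{hier} does not contain $\varrho$.

\emph{Step 3: the error.} We stop with $\zeta_{j_0}=\zeta_{j_0}^*$, so that only the powers $\lambda^{-j}$ with $j\ge j_0$ remain. Their means are bounded by $P^C\lambda^{-j_0}$ in $\mc Y^{k+1}$. The rest, being a difference, also belongs to $\mc Y^{k+1}$. It is supported in a fixed ball, and the Sobolev part of its norm is at most $P^C\lambda^{k-j_0}$. By Poincar\'e's inequality, this part controls the whole norm. Indeed, a compactly supported divergence of an $L^2$ field has zero integral if $\Omega=\R^2$ or if the field is tangent, and in the remaining case the test functions vanish on $\pd\Omega$.

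Take $j_0=(k+4)(C_1+1)$, and then $\lambda=P^{C_3}$ with $C_3$ large. We obtain
\begin{equation}\label{resid}
\|(\widetilde X,\widetilde r)\|_{k+4}\le\lambda^{k+4},\qquad\|\mc N(\widetilde X,\widetilde r)\|_{\mc Y^{k+1}}\le\lambda^{-(k+4)C_1}.
\end{equation}

\emph{Step 4: the defect.} Up to errors $O(P^C/\lambda)$, the velocity and acceleration are unchanged, while
\[
\widetilde F=F+\chi f'\Gamma,\qquad\pd_t\widetilde F=\dot F+\chi f'\dot\Gamma,\qquad\nabla\widetilde r=\nabla r+\chi f'\rho\,n .
\]
By \eqref{L} and the equation for $y$,
\[
A_1^*+\Hs\eta_1^*=\chi f\big(\ddot y\,w+\dot y(2\dot w+rw^\perp)+(\rho-\kappa y)g\big)=-\chi f\,h\,w^\perp/|w|^2 .
\]
Since $F^Tw^\perp=n$ and $\Gamma^Tw^\perp=0$, it follows that
\[
\widetilde\Hs=\Hs+\chi f'h\,\frac{w^\perp\otimes w^\perp}{|w|^2}+O(P^C/\lambda).
\]
Now $f'h\le h_++|h|/(N-1)$, and $\Gamma,\dot\Gamma,h$ vary by at most $P^C/N$ on $\operatorname{supp}\chi$. For $C_2$ and then $C_3$ large, we get $\df(\widetilde X,\widetilde r)\le\df(X,r)+\mathfrak c+\frac1{2P}$ and $\|\widetilde r\|_{W^{1,\infty}}\le3$.

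By \eqref{resid}, Lemma \ref{l:corr} applies with $\lambda^{k+4}$ in place of $P$. This gives (a) and (b). At $t=0$ only the means $\bar\zeta_j$ alter the position and velocity, whence the first bound in (c). Each function $(j\lambda)^{-1}\chi\sin(j\lambda\,n\cdot(a-a_*))$ is bounded in $B$ by an absolute constant, by interpolation between $C^0$ and $C^2$. As $\lambda^{-1}\chi f$ is a convex combination of these functions, the second bound follows. The third is immediate.
\end{proof}

\section{Finite-time blow-up}\label{s:blow}

In this section, $F$, $g$, $r$ and $\nabla r$ are evaluated at $a_*$ unless they appear inside a norm. By symmetry, $\bar F=\operatorname{diag}(1/\bar m,\bar m)$ with $\bar m=\pd_2\bar X_2$, and $\bar g=(-\dot{\bar x},0)$. Assumptions (i)--(iii) give $|\bar F|\le e^{K^2/10}$ and $\eps\ge e^{-K^2}$, as well as $\dot{\bar x}\ge e^{-K^2}$ on $[t_0,T_0]$. We call a solution \emph{admissible} if
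\begin{equation}\label{adm}
\df(X,r)+|\nabla r+(\eps,0)|\le e^{-20K^2},\qquad\|r\|_{W^{1,\infty}}\le1 .
\end{equation}
In that case $|g|\le K$, and $|\dot g|\le2K|g|$ on $[t_0,T]$.

\subsection{Monotonicity of the amplitudes}

\begin{lemma}\label{l:mono}
For an admissible solution and any $e\ne0$, the function $Y$ is positive. Moreover, $Y(t')\le2Y(t)$ for $t'\le t\le t_0$, and $\frac d{dt}\log(|w|Y)\ge-2K$ on $[t_0,T]$.
\end{lemma}

\begin{proof}
Let $|e|=1$. On $[0,t_0]$ we have $|w|\ge e^{-K^2}$, and $\kappa\,g\cdot w$ differs by at most $e^{-18K^2}$ from $\eps e_1^2\dot{\bar x}/\bar m\ge0$. The function $S=|w|^2\dot Y/Y$ solves $\dot S=\kappa\,g\cdot w-S^2/|w|^2$, with $S(0)=0$. A continuity argument gives $S\ge-e^{-10K^2}$. Hence $Y>0$ and $\dot Y/Y\ge-e^{-K^2}$ on $[0,t_0]$.

Next, let $z=|w|Y$, and let $\varpi$ be the angular velocity of $w$. By \eqref{L}, the equation for $Y$ says that $w\cdot(\pd_t^2+rJ\pd_t+\Hs)(Yw)=0$. On $[t_0,T]$, as long as $z>0$, this gives
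\[
\ddot z=\big(\varpi^2+r\varpi-\Hs w\cdot w/|w|^2\big)z\ge-(K+2)z .
\]
We have $\dot z/z\ge-K$ at $t_0$. While $|\dot z/z|\le2K$, its derivative is at least $-5K^2$. Since $T-t_0\le\frac1{10K}$, it never reaches $-2K$.
\end{proof}

\subsection{One stage of the cascade}

The density gradient at the central particle is $F^{-T}\nabla r$, and $-g$ acts as gravity. The next definition describes an unstable stratification which stays almost at rest for many growth times $1/\sigma$.

\begin{defi}
An admissible solution on $[0,T]$ has \emph{strength} $\sigma$ if $t_1:=T-\sigma^{-9/10}\ge t_0$ and
\begin{gather*}
|F|+|\dot F|\le\exp(\sigma^{1/100})\ \text{ on }[0,T],\qquad|\dot FF^{-1}|\le\sigma^{1/2}\ \text{ on }[t_1,T],\\
\big|\,|g|\,F^{-T}\nabla r-\sigma^2g/|g|\,\big|\le\sigma^{3/2}\ \text{ at }t=t_1 .
\end{gather*}
\end{defi}

\begin{prop}\label{p:stage}
If $C_*$ is large enough, the following holds. Let $(X,r)$ have strength $\sigma\ge K^{C_*/2}$ on $[0,T]$, and satisfy \eqref{adm} with both right-hand sides halved. Let $k\ge5$, and
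\[
\sigma'=\exp(\sigma^{1/20}),\qquad P\ge\max\big(\|(X,r)\|_{m(k)},\ \sigma'^{\,100}\big).
\]
Then there is a solution $(X',r')$ of strength $\sigma'$ on some $[0,T']\subset[0,T]$, with $\|(X',r')\|_m\le P^{C(k,m)}$ for all $m$. The quantities $\df(X',r')-\df(X,r)$, $\|r'-r\|_B$ and $\|r'-r\|_{W^{1,\infty}}$ are at most $1/\sigma'$, and
\[
\|(X'-X,\dot X'-\dot X)(0)\|_{H^k}\le3/P,\qquad\|r'-r\|_{H^k}\le P^{C(k)}\exp(-\sigma^{1/15})+3/P .
\]
\end{prop}

\begin{proof}
We apply Proposition \ref{p:wave} three times, replacing $P$ by a suitable power at each new application. The stated estimates follow if each wave has $|\rho e|+\mathfrak c\le\exp(-\sigma^{1/15})$. This bound also keeps the successive solutions admissible.

We use a small absolute constant $\beta>0$. The symbol $o(1)$ refers to $\sigma\to\infty$ with $\beta$ fixed. The symbol $o_\beta(1)$ denotes a quantity which is as small as we wish when $\beta$ is small and $\sigma$ is large in terms of $\beta$. Both are uniform in all other parameters.

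\subsubsection*{Step 1: rescaling.}
Equations \eqref{ode} and \eqref{h} are invariant under a common rotation of $F$ and $g$. We may thus assume that $g(t_1)$ points along $(0,1)$. Set
\[
L=\sigma^{1/10},\qquad s=1+\sigma(t-T)\in[1-L,1],\qquad F_0=F(t_1).
\]
In Steps 1--4, a prime on a function means $d/ds$. The matrix $F_0$ stays fixed, and we write $E=FF_0^{-1}$ for the current solution. Initially, $E=\mathrm{Id}+o(1)$ in $C^1([1-L,1])$.

Each wave has $e=F_0^{-1}(1,\vartheta)$ for some slope $\vartheta\neq0$, so that $w=E(1,\vartheta)$. By the definition of strength, $\sigma^{-2}\kappa g=(0,\vartheta)+o(1)$. Put
\[
\ys=-\rho Y/\kappa=y-\rho/\kappa,\qquad Z=|w|^2Y'/Y,\qquad q=\sigma^{-2}\kappa\,g\cdot w .
\]
In all three cases $|w|$, $1/|w|$ and $|w'|$ will be bounded. Then \eqref{ode} and Lemma \ref{l:mono} give
\begin{equation}\label{ric}
Z'=q-Z^2/|w|^2,\qquad q=\vartheta w_2+o(1),\qquad Z(1-L)\ge-o(1).
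\end{equation}
Wherever $Z$ is bounded, \eqref{h} becomes
\begin{equation}\label{hs}
h=\sigma^2\ys\,\big(\vartheta w_1-2Z\det(w,w')/|w|^2+o(1)\big).
\end{equation}
We shall use the following consequence of the comparison principle.
\begin{itemize}
\item[(R)] Suppose that $q$ and $|w|^2$ stay within a small $\delta$ of positive constants $q_0$ and $p_0$, and that $Z\ge-\delta$ initially. Then $Z=\sqrt{q_0p_0}+O(\delta)$ after a time depending only on $\delta,q_0,p_0$.
\end{itemize}

Let $\Theta$ denote quantities bounded by $\exp(C\sigma^{1/100})$. The three solutions to which we add a wave satisfy $|F|+|\dot F|\le\Theta$. Hence $|e|$, $|w|$ and $|\kappa|$ lie in $[\Theta^{-1},\Theta]$. By Lemma \ref{l:mono} and \eqref{ode}, we have $Y(t')\le\Theta Y(t)$ for $t'\le t$, and $|\dot Y|\le\Theta Y$, on all of $[0,T]$.

For each wave, we shall find that $Y'/Y\ge\beta/4$ on $[-L/2,-L/4]$, and we shall choose $\rho$ so that $|\ys|\le\Theta\sigma'^2$ up to the final time. Then $|\ys|\le\Theta\sigma'^2e^{-\beta L/16}$ from $t=0$ up to $s=-L/2$. On that range, $|\rho e|$, $|\Gamma|$, $|\dot\Gamma|$ and $|h|$ are therefore below $\exp(-2\sigma^{1/15})$. Thus it only remains to check that
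\begin{equation}\label{sign}
h\le0\quad\text{for }s\ge-L/2 .
\end{equation}
Proposition \ref{p:wave} then applies. Up to $o(1)$ in $C^1$, it replaces $E$ by
\[
E\,\big(\mathrm{Id}+\ys\,(1,\vartheta)\otimes(-\vartheta,1)\big),
\]
and it preserves the relation $\sigma^{-2}\kappa g=(0,\vartheta)+o(1)$ for the next slope.

\subsubsection*{Step 2: a fast wave.}
Take $\vartheta=-1$, so that $w=(1,-1)+o(1)$ in $C^1$. By (R), $Y'/Y=\nu+o(1)$ for $s\ge-L/2$, where $\nu=1/\sqrt2$. Choose $\rho$ so that $\ys=\beta$ at $s=0$. Then $h=\sigma^2\ys(-1+o(1))$, which gives \eqref{sign}. The new matrix $E$ is $E_1+o(1)$ in $C^1$, where
\[
E_1z=z+\beta e^{\nu s}(z_1+z_2)\,(1,-1).
\]

\subsubsection*{Step 3: a slow wave.}
Take $\vartheta=\beta$. Now $w_1=1+O(\beta)$, $w_2=\beta(1-e^{\nu s})+O(\beta^2)$ and $w'=O(\beta)$. With $\tau=\beta s$ and $W=Z/\beta$, equation \eqref{ric} reads
\[
\frac{dW}{d\tau}=1-e^{\nu s}+O(\beta)-(1+O(\beta))W^2 .
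\]
The term $e^{\nu s}$ has integral $O(\beta)$ in $\tau$. By (R) and the stability of the equilibrium $1$, we get $W=1+o_\beta(1)$ for $s\ge-L/2$. Choose $\rho$ so that $\ys=-3/(2\beta)$ at $s=0$. Then $h=\sigma^2\ys(\beta+O(\beta^2))$, which gives \eqref{sign}. Calling this amplitude $\ys_2$, we have $-\beta\ys_2=\frac32e^\tau+o_\beta(1)$ and $\ys_2'=O(1)$.

\subsubsection*{Step 4: the main wave.}
Take $\vartheta=-\alpha\beta$, with $\alpha\in[\frac12,2]$ to be chosen. Then
\[
w=E_1\big((1,-\alpha\beta)-\beta\ys_2(1+\alpha)(1,\beta)\big)+o(1).
\]
With $x=\frac32(1+\alpha)e^\tau$, this gives
\[
w_1=1+x+o_\beta(1),\qquad w_2=\beta\big(x-\alpha-(1+x)e^{\nu s}+o_\beta(1)\big),\qquad w'=O(\beta).
\]
Hence $W=Z/\beta$ solves
\begin{equation}\label{ric3}
\frac{dW}{d\tau}=\alpha(\alpha-x)+\alpha(1+x)e^{\nu s}+o_\beta(1)-\frac{1+o_\beta(1)}{(1+x)^2}\,W^2 .
\end{equation}
A direct computation shows that the limit equation $x\,\pd_xW=\alpha(\alpha-x)-W^2/(1+x)^2$ has the solution
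\[
W_\alpha=\alpha(1+x)\,\frac{2\alpha+1-x}{2\alpha+1+x}.
\]
By (R), $W-W_\alpha=o_\beta(1)$ at $s=-L/2$. This difference obeys a linear equation with damping coefficient $(W+W_\alpha)/(1+x)^2$. As long as the difference is small, the coefficient is bounded, and it exceeds a positive constant outside a bounded range of $\tau$. The source is the sum of a term which is $o_\beta(1)$ and a term whose integral is $O(\beta)$. By Gr\"onwall's lemma, $W=W_\alpha+o_\beta(1)$ on $[-L/2,1]$. In particular,
\[
h=-\sigma^2\ys\,\beta\big(\alpha(1+x)+o_\beta(1)\big),
\]
and \eqref{sign} holds whenever $\ys>0$.

Consider $\min_{s\in[-L/2,0]}W$, which is continuous in $\alpha$. At $s=0$ we have $2\alpha+1-x=(\alpha-1)/2$. The minimum is thus positive for $\alpha=2$ and negative for $\alpha=\frac12$. Fix $\alpha$ for which it is zero, and let $s_*$ be a point where it is attained. We have $s_*\ne-L/2$, since $W$ is close to $\alpha$ there. We also have $s_*\neq0$: if $W(0)=0$, then \eqref{ric3} gives $dW/d\tau=\alpha(\alpha+1)+o_\beta(1)>0$ at $0$, so $W$ is negative just before. Thus $s_*$ is an interior minimum, and $Z(s_*)=Z'(s_*)=0$. At the corresponding time $t_*$ we have, exactly,
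\begin{equation}\label{double}
\dot y=0\qquad\text{and}\qquad g\cdot w=0 .
\end{equation}
Choose $\rho$ so that $h(t_*)=-\sigma'^2$; then $\ys(s_*)$ is positive and comparable to $\sigma'^2/(\beta\sigma^2)$. Restrict the solution to $[0,T']$, where $T'=t_*+\sigma'^{-9/10}<T$, and add the wave.

\subsubsection*{Step 5: the new strength.}
We now regard $\beta$ as fixed. Let $F,r$ refer to the solution before the third wave, and $F',r'$ to the final one. We have $|F'|+|\dot F'|\le\sigma'^3$. Up to errors smaller than $1/\sigma'$, Proposition \ref{p:wave}(b) gives
\[
F'^{-T}\nabla r'=F^{-T}\nabla r+\rho Yw^\perp,\qquad\dot F'F'^{-1}=\dot FF^{-1}+\dot y\,w\otimes w^\perp .
\]
On $[t_*,T']$ we have $|g|\,|F^{-T}\nabla r|\le C\sigma^2$ and $|\dot FF^{-1}|\le C\sigma$. By \eqref{double} and \eqref{h}, $\rho Yw^\perp=\sigma'^2g/|g|^2$ at $t_*$. Finally, $dq/ds$ is bounded, so \eqref{ric} gives $|Z|\le C(s-s_*)^2$. Therefore
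\[
|w|^2|\dot y|=\sigma|\ys Z|\le C\sigma\,\sigma'^{1/5}\qquad\text{on }[t_*,T'] .
\]
As $\sigma=(\log\sigma')^{20}$, the final solution has strength $\sigma'$.
\end{proof}

\subsection{Proof of Theorem \ref{t:crit}}

We may assume $k\ge5$. Start from the solution $(\bar X,0)$ on $[0,t_0+\sigma_0^{-9/10}]$, and add the wave $e=(0,1)$, $\rho=\eps$. Here $\kappa=0$ and $g\cdot w=0$. Hence $Y=1$, $y=0$ and $h=-\eps\bar m\dot{\bar x}\le0$, so the cost is zero. Taking $P$ large in Proposition \ref{p:wave}, we get a solution $(X^0,r^0)$ with $\|r^0\|_B\le2C_0\eps$. Its defect, the error in $\nabla r^0=(-\eps,0)$, and the $H^k$ change of the initial position and velocity are as small as we wish. By (i) and (iii), it has strength $\sigma_0$.

We now iterate Proposition \ref{p:stage}, with $\sigma_{n+1}=\exp(\sigma_n^{1/20})\ge\sigma_n^2$. For $C_*$ large,
\[
\sum_{n\ge1}\sigma_n^{-1}\le e^{-30K^2}\le\eps .
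\]
Thus all the solutions $(X^n,r^n)$ satisfy the halved form of \eqref{adm}, and $\|r^n\|_B\le(2C_0+1)\eps$.

We still have to choose the parameters $k_n$ and $P_n$ of the $n$-th stage. Let $D(j)\ge2$ be nondecreasing and larger than the exponents $C(j)$, $C(j,m(j))$ and $C(j,m(j+1))$ of Proposition \ref{p:stage}. Let $k_0=k$, and let $k_n$ increase to infinity by steps $0$ or $1$, so slowly that $D(k_n)\le D(k)+n$. Take $P_0$ very large, and $P_{n+1}=\max(P_n^{D(k_n)},\sigma_{n+2}^{100})$. Since $\sigma_n\ge2^{2^n}$,
\[
D(k_n)\log P_n\le(D(k)+n)^{n+1}\big(\log P_0+100\,\sigma_n^{1/20}\big)=o(\sigma_n^{1/15}).
\]
The $H^{k_n}$ norms of the increments of $r^n$, $X^n(0)$ and $\dot X^n(0)$ are therefore summable. Hence $r^n$, $X^n(0)-\mathrm{id}$ and $\dot X^n(0)$ converge in $H^\infty$. The last two move by at most $6/P_0$ in $H^k$.

It follows that the Eulerian initial data converge in $H^\infty$ to some $(R_0,u_0)$ with $\|u_0-\bar u(0)\|_{H^k}\le\delta$. Also $\|R_0\|_B\le C_*\eps$, because composition with a map which is $C^2$-close to the identity is bounded on $B$. On the other hand, the $n$-th solution satisfies $\|\nabla R^n\|_{L^\infty}\ge\sigma_n^2/(2K)$ at some time in $[0,T_0]$. If the lifespan of $(R_0,u_0,0)$ exceeded $T_0$, this would contradict continuous dependence.\qed

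\section{Optimality of the lifespan}\label{s:opt}

We prove Theorem \ref{t:up} by applying Theorem \ref{t:crit} to two Euler flows with $|\curl\bar u|\le1$. Replacing $\eps$ by $\eps/C_*$ only changes the constants. Since $\delta$ is arbitrarily small, the condition $|\curl u_0|\le1$ is restored by \eqref{scaling} with $c$ arbitrarily close to $1$.

\subsection{The plane}

We use \cite[Theorem 1.1]{CLZ}. Take any bounded nondecreasing vorticity function which vanishes exactly on $(-\infty,0]$. That theorem provides travelling Euler solutions with compactly supported vorticity, odd in $x_1$, concentrating at a translating pair of opposite point vortices $(\pm1,0)$ and having the same speed. A smooth vorticity function gives smooth solutions.

After a change of sign and of time scale, we obtain $\bar u(t,x)=U(x_1,x_2-ct)$, with $U\in H^\infty$, $c>0$ and $|\curl U|\le1$. Moreover, $U_2(0,x_2)/c$ is locally $C^1$-close to its point vortex value $4/(1+x_2^2)$. There is thus a point $a_*$ on the axis, near $(0,-\sqrt3)$, with $U_2(a_*)=c$ and $\mu:=\pd_2U_2(a_*)>0$.

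For this particle, $\dot{\bar x}=c$ and $\pd_2\bar X_2=e^{\mu t}$. For small $\eps$, Theorem \ref{t:crit} applies with $t_0=\frac2\mu\log\frac1\eps$ and $K=2t_0$. If $\delta$ is small enough, $\|v-\bar u\|_B\le1$ on $[0,T_0]$. Hence $\int_0^{T^*}(1+\|v\|_B)\,dt\le C\log\frac1\eps$.

\subsection{The half-plane}

Let $\omega=\curl\bar u$ be smooth, compactly supported in $\overline\Omega$ and odd in $x_1$, with $-1\le\omega\le0$ for $x_1>0$. The stream function is nonnegative in the quadrant, so $\bar u_2\ge0$ on the axis. Set
\[
Q(\varrho)=\frac4\pi\int_{y_1,y_2>0,\ |y|>\varrho}\frac{y_1y_2}{|y|^4}\,|\omega(t,y)|\,dy,
\qquad\text{so that}\qquad0\le-\varrho\,\pd_\varrho Q\le\frac2\pi .
\]
We need a simple form of the key lemma of \cite{KS}:
\begin{equation}\label{key}
\bar u(t,x)=Q(|x|)\,(-x_1,x_2)+O(|x|),
\end{equation}
with an absolute constant. Indeed, the vorticity in $|y|\le2|x|$ contributes $O(|x|)$. Outside, one expands the Biot--Savart kernel to first order in $x$, with remainder $O(|x|^2|y|^{-3})$, and uses the two symmetries.

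\subsubsection*{Step 1: a region of constant vorticity.}
This step adapts the idea of \cite{Z}. Given constants $c_1,c_2,\ell_0$, define $\alpha(t)$, $\beta(t)$ and $\ell=\log(\beta/\alpha)$ by
\[
\dot\alpha/\alpha=-Q(\alpha)+c_1\sqrt{1+\ell},\qquad\dot\beta/\beta=-Q(\beta)-c_2,\qquad\alpha(0)=e^{-\ell_0},\quad\beta(0)=1 .
\]
With $z=\log(\beta/x_1)$, let
\[
\mc D(t)=\big\{\alpha\le x_1\le\beta,\quad0\le x_2\le x_1\sqrt{1+z}\big\}.
\]
We choose $\omega(0)=-1$ on a neighbourhood of $\mc D(0)$, and claim that $\omega(t)=-1$ on $\mc D(t)$ for all $t$.

Assume that this holds at time $t$. The circle of radius $\beta e^{-z'}$, $z'\ge0$, meets $\mc D(t)$ at least along the arc of polar angles with $\tan\vartheta\le\sqrt{1+z'}$, provided $z'+\frac12\log(2+z')\le\ell$. This arc contributes $\frac2\pi\frac{1+z'}{2+z'}\,dz'$ to $Q$. Hence
\begin{equation}\label{Q}
Q(\beta e^{-z})-Q(\beta)\ge\tfrac2\pi z-C\log(2+z),\qquad0\le z\le\ell .
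\end{equation}
By \eqref{key}, particles in $\mc D(t)$ satisfy $\dot x_1/x_1=-Q(x_1)+O(\sqrt{1+z})$. They cross the two vertical sides outwards if $c_1$ and $c_2$ are large. On the upper side, also $\dot x_2/x_2=Q(x_1)+O(\sqrt{1+z})$, and so
\[
\frac d{dt}\Big(\log\frac{x_2}{x_1}-\frac12\log(1+z)\Big)\ge Q(x_1)+\frac{c_2}{2(1+z)}-C\sqrt{1+z}.
\]
By \eqref{Q}, this is positive for all $z\in[0,\ell]$ if $c_2$ is large. No particle enters $\mc D(t)$, and the claim follows by continuity.

Estimate \eqref{Q} also gives $\dot\ell\ge\frac2\pi\ell-C\sqrt{1+\ell}$, hence $\frac d{dt}\sqrt\ell\ge\frac1\pi(\sqrt\ell-C)$. For $\ell_0$ large, $\alpha$ is decreasing and
\begin{equation}\label{ell}
\ell(t)\ge e^{2t/\pi}.
\end{equation}

\subsubsection*{Step 2: stretching along the axis.}
Let $t_1$ be large and $\ell_1=\ell(t_1)$. Let $x(t)=\bar X_2(t,0,a)$ be the height of the particle on the axis with $x(t_1)=\alpha(t_1)$. For $t\le t_1$ we have $x\le\alpha$, so \eqref{key} shows that $\alpha x$ is nondecreasing. Thus $\alpha(0)\,a\le\alpha(t_1)^2$.

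For $t\ge t_1$, as long as $\log(\beta/x)\ge\ell_1/2$, estimates \eqref{key} and \eqref{Q} give $\dot x/x\ge Q(\beta)+\ell_1/4$. Hence $\beta x$ is nondecreasing, and $\log(\beta/x)$ reaches $\ell_1/2$ at some time $t_0\le t_1+2$. At that time,
\[
x(t_0)^2e^{\ell_1/2}=(\beta x)(t_0)\ge\alpha(t_1)^2e^{\ell_1}\ge\alpha(0)\,a\,e^{\ell_1}.
\]
As $Q$ is nonincreasing, we also have $\bar u_2(t_0,0,y)\ge y$ for $0\le y\le x(t_0)$. Apply the mean value theorem to $\bar X_2(t_0,0,\cdot)^2$ on $[0,a]$. We find $a_*\in\Omega$ on the axis such that
\begin{equation}\label{stretch}
\dot{\bar x}(t_0)\ge\bar x(t_0),\qquad\dot{\bar x}(t_0)\,\pd_2\bar X_2(t_0,a_*)\ge\tfrac12\alpha(0)\,e^{\ell_1/2}.
\end{equation}

\subsubsection*{Step 3: conclusion.}
Choose $t_1$ by $e^{2t_1/\pi}=4\log\frac1\eps$. By Lemma \ref{l:euler}, condition (i) of Theorem \ref{t:crit} holds with $K=C(\log\frac1\eps)^2$. By \eqref{ell} and \eqref{stretch}, $\sigma_0^2\ge c/\eps$, which gives (iii) for small $\eps$. Since $\pd_2\bar p=0$ on $\pd\Omega$, we have on $[t_0,T_0]$
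\[
|\ddot{\bar x}|\le\tfrac K{10}\,\bar x\le\tfrac K5\,\bar x(t_0)\le\tfrac K5\,\dot{\bar x}(t_0).
\]
Hence $\dot{\bar x}\ge\dot{\bar x}(t_0)/2$ there, and (ii) holds. Theorem \ref{t:crit} now gives
\[
T^*\le T_0\le t_1+3\le\frac\pi2\log\log\frac1\eps+C .
\]
The bound on $\int_0^{T^*}(1+\|v\|_B)\,dt$ follows from Lemma \ref{l:euler}. This completes the proof of Theorem \ref{t:up}.\qed

\end{document}
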